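\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\oM}{\overline M}
\newcommand{\tM}{\widetilde M}
\newcommand{\tU}{\widetilde U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline\partial}

\begin{document}

\title{Carath\'eodory hyperbolicity, entropy estimates\\ and the gonality of curves with level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Let $M$ be a quasi-projective manifold with a Galois covering whose Carath\'eodory metric dominates a K\"ahler metric of $M$. We show that the gonality of every curve in a finite intermediate Galois covering is at least exponential in the injectivity radius at a base point. The exponential order is optimal. This strengthens a theorem of Wong and Yeung, which excludes curves of a fixed genus at high level under additional assumptions. The proof compares two estimates for the entropy of Brownian motion on the curve. A second argument gives the growth of gonality, without a rate, when the K\"ahler metric is replaced by algebraic hyperbolicity and a condition on local monodromy.}
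\end{abstract}

\section*{Introduction}
Let $M=\oM-D$, where $\oM$ is a connected projective manifold of dimension $n\geqslant1$ and $D=\sum D_j$ is a divisor with simple normal crossings, possibly empty. Let $\pi:\tM\to M$ be a connected Galois covering with group $\Gamma$, for instance the universal covering. Denote by $\cF$ the set of holomorphic functions $h$ on $\tM$ with $|h|\leqslant1$. The Carath\'eodory pseudo-metric, written like all metrics below as a squared length, is
\[
g_C(\xi)=\sup_{h\in\cF}|dh(\xi)|^2 .
\]
It is continuous and descends to $M$.

By a \emph{curve} we mean a nonconstant holomorphic map $f:S\to\oM$ from a compact connected Riemann surface with $f(S)\not\subset D$. Put $S^\circ=f^{-1}(M)$. The \emph{monodromy group} of $f$ is the image of $\pi_1(S^\circ)$ in $\Gamma$. It lies in a normal subgroup $\Gamma'$ exactly when $S^\circ$ lifts to $\tM/\Gamma'$, that is, when $f$ carries a level $\Gamma'$ structure. The gonality $\gon(S)$ is the least degree of a nonconstant map $S\to\mathbb P^1$. It is at most $g(S)+1$.

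Fix a complete metric $g_P$ of Poincar\'e type on $M$ (see \S\ref{prelim}) and a point $o\in\tM$. We measure the level by the injectivity radius of the covering at $o$,
\[
\rho(\Gamma')=\tfrac12\inf\{d_P(o,\gamma o):\gamma\in\Gamma',\ \gamma\neq1\}.
\]
A \emph{tower} is a sequence $M_i=\tM/\Gamma_i$, where the $\Gamma_i$ are decreasing normal subgroups of finite index with trivial intersection. Since $g_P$ is complete, $\rho(\Gamma_i)\to\infty$ in any tower.

Extending work of Nadel \cite{Nad}, Noguchi \cite{Nog} and Hwang--To \cite{HT06}, Wong and Yeung \cite[Theorem 0.1]{WY} proved that $M_i$ contains no curve of a given geometric genus when $i$ is large. They assume that the universal covering is strongly Carath\'eodory hyperbolic, or Carath\'eodory hyperbolic with a smooth bounded plurisubharmonic exhaustion. They also assume that $g_C$ is uniformly equivalent to a complete K\"ahler-Einstein metric $g_{KE}$, and that the tower extends to smooth compactifications. Our first result keeps only a weak form of one side of this equivalence. It replaces the genus by the gonality and gives the rate of growth.

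\begin{theorem}\label{MT1}
Assume that
\begin{enumerate}
\item[{\rm(K)}] there is a K\"ahler metric $\omega_0$ on $M$, not necessarily complete, with $\omega_0\leqslant g_C$.
\end{enumerate}
Then there are constants $c,\delta>0$ such that, for every normal subgroup $\Gamma'\subset\Gamma$ and every curve $f:S\to\oM$ with monodromy group contained in $\Gamma'$,
\[
\gon(S)\geqslant c\,e^{\delta\rho(\Gamma')}.
\]
In particular, let $\{M_i\}$ be a tower and $\oM_i$ any algebraic compactification of $M_i$. If $\gon(S)<c\,e^{\delta\rho(\Gamma_i)}$, then every nonconstant holomorphic map $S\to\oM_i$ has its image in $\oM_i-M_i$.
\end{theorem}

\begin{remark}
(a) If $M$ is compact, (K) says only that $g_C$ is nondegenerate. In the setting of \cite{WY} one takes a multiple of $g_{KE}$ for $\omega_0$. Condition (K) also passes to every quasi-projective manifold immersed in $M$.

(b) No residual finiteness is needed. The theorem says that the normal closure of the monodromy group of any curve contains an element $\gamma\ne1$ with $d_P(o,\gamma o)\leqslant C(1+\log\gon(S))$.

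(c) The same lower bound holds for the degree of any dominant rational map from a $k$-dimensional subvariety of $M_i$ to $\mathbb P^k$, $k\geqslant 1$, as one sees by pulling back a general line.

(d) A bounded strictly plurisubharmonic function on $\tM$ would not suffice. A $\mathbb Z^3$-covering of a curve of genus $2$ is transient \cite{LS} and so carries such a function. The subgroup $\ell\mathbb Z^3$ has $\rho$ comparable to $\ell$, while the corresponding curve has gonality at most $2\ell^3$.
\end{remark}

The second result treats the standard examples and shows that only the constants in Theorem \ref{MT1} can be improved.

\begin{theorem}\label{MT2}
1). The conclusion of Theorem \ref{MT1} holds if $\tM$ is a bounded symmetric domain, a Teichm\"uller space, or any domain with the uniform squeezing property. In these cases $\rho$ may also be measured with $g_{KE}$.

\noindent 2). Let $\tM$ be a bounded symmetric domain and $\Gamma\subset GL_r(\mathbb Z)$ a torsion-free arithmetic lattice, with principal congruence subgroups $\Gamma(\ell)$. Let $d_\ell$ be the least gonality of a curve in $\tM/\Gamma(\ell)$. Then for some $C>0$ and all large $\ell$,
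\[
C^{-1}\rho(\Gamma(\ell))\leqslant\log d_\ell\leqslant C\rho(\Gamma(\ell)).
\]
\end{theorem}

Gonality bounds were previously known in the presence of more structure. Abramovich \cite{Abr} treated modular curves, and Hwang--To \cite{HT12} bounded the gonality of a compact Riemann surface exponentially in terms of its own injectivity radius. Bakker--Tsimerman \cite{BT} treated torsion coverings of Hilbert modular varieties, and Looper--Yap \cite{LY} bound the torsion of traceless abelian varieties over function fields in terms of dimension and gonality. The closest result is due to Brunebarbe \cite{Bru}. He proves that the least gonality tends to infinity in the coverings of prime congruence level of a variety carrying an integral variation of Hodge structure with quasi-finite period map. For $\mathcal A_g(\ell)$ he obtains the explicit bound $\ell/6g$, which we do not improve. Theorem \ref{MT1} uses no linear representation and applies to all normal subgroups, for example to noncongruence subgroups of mapping class groups and of ball lattices.

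One would like to replace (K) by the nondegeneracy of $g_C$ for noncompact $M$ as well. We have not been able to do this. The third result reduces the qualitative form of this question to a standard conjecture. Here $\deg f$ is the area of $f$ in a fixed Fubini-Study metric.

\begin{theorem}\label{MT3}
Suppose that $g_C$ is nondegenerate and that
\begin{enumerate}
\item[{\rm(i)}] for some $\epsilon>0$, every curve satisfies $2g(S)-2+\#f^{-1}(D)\geqslant\epsilon\deg f$;
\item[{\rm(ii)}] every holomorphic disc in $\oM$ which meets $D$ exactly at its centre has nontrivial monodromy in $\Gamma$.
\end{enumerate}
Then in every tower the least gonality of a curve in $M_i$ tends to infinity.
\end{theorem}

\begin{remark}
Condition (ii) holds if $g_C$ is complete or if $\tM$ has a bounded plurisubharmonic exhaustion. This follows from the removable singularity theorem and the maximum principle on a lifted punctured disc. Condition (i) is algebraic hyperbolicity. It holds if the Kobayashi metric dominates a K\"ahler metric, by Proposition \ref{lvol} and the Gauss-Bonnet Theorem. The Lang-Vojta conjecture over function fields predicts that (i) is automatic, since all subvarieties of $M$ are of log-general type \cite{CDG}.
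\end{remark}

The proof of Theorem \ref{MT1} runs as follows. On a curve of gonality $d$, the decomposition method of Korevaar \cite{Kor}, in the form of Grigor'yan--Netrusov--Yau \cite{GNY}, gives a region of area $O(dT^2)$ which retains Brownian motion for time $T$. The entropy there is $O(\log(dT))$. On the other hand, bounded holomorphic functions force the entropy to grow linearly in $T$, as long as the endpoint of a path determines their values. The link between entropy and bounded harmonic functions is classical \cite{KV}, and our use of entropy increments is modelled on \cite{BDKY}.

The main difficulty is that a curve may lie entirely near $D$, where the injectivity radius can be small at every level. We overcome it by averaging bounded functions over the local monodromy. Short loops near $D$ turn out to be central in the group of a boundary stratum, and a theorem of Lin \cite{LZ} then shows that they hardly change the averaged functions.

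The article is arranged as follows. Notation is fixed in \S\ref{prelim}, and the volume estimates are in \S\ref{vol}. Loops near the boundary are studied in \S\ref{inj} and entropy in \S\ref{ent}. The three theorems are proved in \S\ref{pf}.

\section{Poincar\'e metric and Brownian motion on curves}\label{prelim}
The letters $c,C$ denote positive constants which may change from line to line. They depend only on $\oM$, $D$, $\tM$ and fixed auxiliary choices, and never on the curve or on $\Gamma'$. We identify Hermitian metrics with their $(1,1)$-forms and write $\int f^*g$ for the area of $S^\circ$ in the pullback of a metric $g$.

Let $\omega$ be the Fubini-Study metric of an embedding of $\oM$, so that $\deg f=\int f^*\omega$. Choose sections $s_j$ defining $D_j$ and smooth Hermitian norms with $u_j:=-\log|s_j|^2\geqslant1$. Put
\[
g_P=\omega+\sum_j u_j^{-2}|\partial u_j|^2,\qquad g_*=\omega+\sum_ju_j^{-3/2}|\partial u_j|^2 .
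\]
Then $\omega\leqslant g_P\leqslant g_*$, and each $\log u_j$ is Lipschitz for $g_P$.

An \emph{adapted chart} at $q\in\oM$ is a unit polydisc $V$ centred at $q$, with coordinates $(z,w)\in\Delta^k\times\Delta^{n-k}$ that extend to a neighbourhood of $\overline V$ in which $D=\{z_1\cdots z_k=0\}$. On $V-D$ the metric $g_P$ is uniformly equivalent to
\begin{equation}\label{model}
\sum_{j\leqslant k}\frac{|dz_j|^2}{|z_j|^2(1-\log|z_j|)^2}+|dw|^2 .
\end{equation}
Passing to the universal coverings of the punctured discs gives the usual \emph{quasi-coordinates}. These are countably many locally biholomorphic maps $\psi:\mathbb B\to M$ from the unit ball, such that the sets $\psi(\frac14\mathbb B)$ cover $M$ and the metrics $\psi^*g_P$ are uniformly equivalent to the Euclidean metric. They lift to $\tM$, so the Cauchy estimate gives
\begin{equation}\label{CP}
g_C\leqslant Cg_P .
\end{equation}
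The same bound holds for the Kobayashi metric.

Let $f:S\to\oM$ be a curve, and let $S^*$ be $S^\circ$ with the critical points of $f$ removed. Equip $S^*$ with the metric $f^*\omega$ and its area measure $\mu$, so that $\mu(S)=\deg f$. Let $X_t$ be the Brownian motion on $S^*$, generated by half the Laplacian, and let $p_t(x,y)$ be its symmetric transition density. It is a time change of Brownian motion on the compact surface $S$, which is recurrent and avoids points. Hence its lifetime is infinite, and the finite measure $\bP_\mu=\int\bP_x\,d\mu(x)$ on paths is stationary and reversible.

Points have zero capacity, so Lipschitz functions $\chi$ on $S$ lie in the domain of the Dirichlet form. The spectral theorem gives
\begin{equation}\label{energy}
\bE_\mu|\chi(X_t)-\chi(X_0)|^2\leqslant t\int|\nabla\chi|^2d\mu .
\end{equation}
A holomorphic function $\phi$, continued along the path, is a martingale as long as it stays bounded. The mean square of its increment between two bounded stopping times is then the expectation of $\int|\nabla\phi|^2dt$ between them.

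\begin{lemma}\label{heat}
We have $p_t(x,y)\leqslant C$ for $t\geqslant1$.
\end{lemma}
\begin{proof}
Embed $(\oM,\omega)$ isometrically in a Euclidean space. Since $S^*$ is minimal in $\oM$, its Euclidean mean curvature is bounded independently of $f$. The Michael-Simon inequality \cite{MS} gives $\|v\|_2\leqslant C(\|\nabla v\|_1+\|v\|_1)$ for $v\in C_c^\infty(S^*)$. Applying this to $v^2$ and using $\|v\|_2^3\leqslant\|v\|_1\|v\|_4^2$, we get the Nash inequality
\[
\|v\|_2^4\leqslant C(\|\nabla v\|_2^2+\|v\|_2^2)\|v\|_1^2 .
\]
This implies $p_1\leqslant C$ by \cite[Theorem 2.1]{CKS}. The semigroup property gives the same bound for $t\geqslant1$.
\end{proof}

\section{Volume estimates}\label{vol}
\subsection{Lower bound in volume}
\begin{proposition}\label{lvol}
Let $\omega_0$ be a K\"ahler metric on $M$ with $\omega_0\leqslant Cg_P$. Then $\int f^*\omega_0\geqslant c\deg f$ for every curve.
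\end{proposition}
\begin{proof}
The form $\omega_0$ has finite mass near $D$. By the Skoda-El Mir theorem \cite[III.2]{Dem}, its extension by zero is a closed positive current $\Theta$ on $\oM$. Let $\alpha$ be its cohomology class. In an adapted chart write $\Theta=\ddbar\varphi$, and put $\varphi_P=|z|^2+|w|^2-\sum_j\log(-\log|z_j|)$. This function is plurisubharmonic, and $C\ddbar\varphi_P\geqslant\Theta$ because $\Theta$ has no mass on $D$. Hence $C\varphi_P-\varphi$ is bounded above near each point of $D$. It follows that $\varphi\circ f$ has zero Lelong number at every point of $f^{-1}(D)$. Therefore
\[
\int f^*\omega_0=\alpha\cdot f_*[S].
\]

We show by induction on $\dim Z$ that, for each irreducible subvariety $Z\subset\oM$, there is $c_Z>0$ with $\alpha\cdot f_*[S]\geqslant c_Z\deg f$ for all curves with image in $Z$. We may assume $\dim Z>0$ and $Z\not\subset D$. On a resolution $Z'$ of $Z$, the pullback of $\Theta$ is a closed positive current which is smooth and strictly positive on a nonempty open set. By Boucksom's theorem \cite{Bou}, the class of such a current is big. That is, it contains a K\"ahler current, which can be chosen with analytic singularities. Restricting this current to curves proves the inequality for all curves not contained in a certain proper algebraic subset of $Z$. The induction hypothesis applies to the finitely many components of that subset.
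\end{proof}

\subsection{Upper bound in volume}
\begin{lemma}\label{uvol}
For every curve, $\int f^*g_P\leqslant\int f^*g_*\leqslant C\deg f$.
\end{lemma}
\begin{proof}
Put $u=u_j\circ f$. On $S^\circ$ the form $\ddbar u$ is the pullback of a smooth form on $\oM$, and
\[
4\ddbar u^{1/2}=2u^{-1/2}\ddbar u-u^{-3/2}\sqrt{-1}\partial u\wedge\overline\partial u .
\]
The flux of $u^{1/2}$ through a small circle around a puncture tends to zero with the radius. By Stokes' Theorem, $\int u^{-3/2}\sqrt{-1}\partial u\wedge\overline\partial u=2\int u^{-1/2}\ddbar u\leqslant C\deg f$.
\end{proof}

\subsection{Bounded functions at the boundary}
For each $q\in\oM$ fix an adapted chart $V$ and a component $\widetilde V$ of $\pi^{-1}(V-D)$. Writing $z_j=e^{2\pi\sqrt{-1}\tau_j}$, we get a covering $\mathbb H^k\times\Delta^{n-k}\to\widetilde V$. The translation of $\tau$ by $m\in\mathbb Z^k$ corresponds to an element $\gamma^m\in\Gamma$. Let $\cF_q$ be the set of $h\in\cF$ invariant under all $\gamma^m$. For $h\in\cF_q$, the restriction $h|_{\widetilde V}$ descends to $V-D$ and extends to a holomorphic function $h_0$ on $V$ with $|h_0|\leqslant1$.

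\begin{lemma}\label{average}
For every $\eta>0$ there are a neighbourhood $V'\subset\frac12V$ of $q$ and a finite set $\mathcal E\subset\cF_q$ such that
\[
g_C\leqslant2\sum_{h\in\mathcal E}|dh_0|^2+\eta g_*\quad\text{on }V'-D .
\]
\end{lemma}
\begin{proof}
We first show that for tangent vectors $(0,v)$ in the $w$-directions at points $x\to q$,
\begin{equation}\label{tang}
g_C(0,v)^{1/2}\leqslant\sup_{h\in\cF_q}|\partial_wh_0(q)v|+o(1)|v| .
\end{equation}
Take any sequences $x_l\to q$ and $h_l\in\cF$, and lift $x_l$ to $(\tau_l,w_l)$. Let $K_l(t)$, $t\in\mathbb R^k$, be the product Poisson kernel of $\{\operatorname{Im}\tau>1\}^k$ at $\tau_l$. With $\mathbf i=(\sqrt{-1},\dots,\sqrt{-1})$,
\[
h_l(\tau_l,w)=\int_{\mathbb R^k}K_l(t)\,h_l(t+\mathbf i,w)\,dt .
\]
All coordinates of $\operatorname{Im}\tau_l$ tend to infinity, so $\sup|\nabla\log K_l|\to0$. Define
\[
h_l'=\sum_{m\in\mathbb Z^k}\Big(\int_{m+[0,1]^k}K_l\,dt\Big)\,h_l\circ\gamma^m\ \in\cF .
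\]
The estimate on $K_l$ shows that $h_l'\circ\gamma^m-h_l'\to0$ uniformly on $\tM$ for each fixed $m$. It also shows that
\[
\int_{[0,1]^k}h_l'(t+\mathbf i,w)\,dt-h_l(\tau_l,w)\to0
\]
uniformly in $w$. By Montel's Theorem a subsequence of $h_l'$ converges to some $h\in\cF_q$. By the mean value property, $\int_{[0,1]^k}h(t+\mathbf i,w)\,dt=h_0(0,w)$. Along the subsequence we thus have $h_l(\tau_l,\cdot)\to h_0(0,\cdot)$ locally uniformly, and so $\partial_wh_l(\tau_l,w_l)\to\partial_wh_0(q)$. This proves \eqref{tang}.

Now let $\xi=(\xi',v)$ be any tangent vector at $x$. By \eqref{model} and the definition of $g_*$, we have $g_P(\xi',0)=o(1)g_*(\xi)$ as $x\to q$. The same then holds for $|\xi'|^2$ and, by \eqref{CP}, for $g_C(\xi',0)$. Given $\eta'>0$, choose a finite set $\mathcal E\subset\cF_q$ whose linear forms $\partial_wh_0(q)$ are $\eta'$-dense among all such forms. Since $g_C^{1/2}$ is a seminorm, \eqref{tang} gives
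\[
g_C(\xi)^{1/2}\leqslant\max_{h\in\mathcal E}|dh_0(\xi)|+(C\eta'+o(1))\,g_*(\xi)^{1/2},
\]
with $C$ depending on the chart but not on $\eta'$. It remains to take $\eta'$ and then $V'$ small.
\end{proof}

\begin{proposition}\label{function}
Assume {\rm(K)}. There is a finite list of pairs $(q,h)$ with $h\in\cF_q$ such that, for every curve, some pair in the list has the following property. The measure
\[
\nu=\mathbf 1_{f^{-1}(\frac12V)}\,|\nabla(h_0\circ f)|^2\mu
\]
satisfies $\nu\leqslant C\mu$ and $\nu(S)\geqslant c\,\mu(S)$.
\end{proposition}
\begin{proof}
By \eqref{CP} and Proposition \ref{lvol}, $\int f^*g_C\geqslant c\deg f$. By Lemma \ref{uvol} we can fix $\eta$ so that $\eta\int f^*g_*\leqslant\frac12\int f^*g_C$ for all curves. Cover $\oM$ by finitely many of the sets $V'$ from Lemma \ref{average}, and list the corresponding pairs. Then
\[
g_C\leqslant\eta g_*+2\sum_{(q,h)}\mathbf 1_{\frac12V}|dh_0|^2\quad\text{on }M .
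\]
Integrating over the curve and taking the largest term in the sum gives the lower bound. The upper bound is the Cauchy estimate.
\end{proof}

\section{Injectivity radius and loops near the boundary}\label{inj}
Let $I$ be a set of indices and $Z$ a connected component of $\bigcap_{j\in I}D_j$. We allow $I=\emptyset$, in which case $Z=\oM$. Choose a tubular neighbourhood $U$ of $Z$ compatible with $D$. Thus $U\to Z$ is a topological bundle of polydiscs with structure group $(S^1)^I$. The $D_j\cap U$ for $j\in I$ are its coordinate hyperplane bundles, and $D_k\cap U$ is the preimage of $D_k\cap Z$ for $k\notin I$. For a given $I$ we take these neighbourhoods disjoint. Write $Z^\circ$ and $U^\circ$ for the complements of $\bigcup_{k\notin I}D_k$ in $Z$ and $U$.

Let $\tU$ be a component of $\pi^{-1}(U-D)$. Its stabilizer $\Gamma_Z\subset\Gamma$ is finitely generated. Since $U-D$ is homotopy equivalent to a principal torus bundle over $Z^\circ$, the meridians of the $D_j$, $j\in I$, generate a central subgroup $P_Z\subset\Gamma_Z$. For $x\in\tU$ we call $P_Z$ the \emph{group of $I$-meridians at $x$}.

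Fix finitely many adapted charts $V_\alpha\subset U$, centred on $Z$, whose halves cover $Z$. In this section their coordinates are written $(z_I,w)$, where $z_I$ consists of the equations of the $D_j$, $j\in I$. Choose $\Lambda_0$ so large that, for each $I$, the compact set $\{u_j\geqslant\Lambda_0\text{ for all }j\in I\}\subset\oM$ is covered by the half charts belonging to the various $Z$.

\begin{lemma}\label{lin}
Let $h\in\cF$ be invariant under $P_Z$, and let $\gamma$ be central in $\Gamma_Z$. If $y\in\tU$ and $u_j(y)\geqslant\Lambda\geqslant\Lambda_0$ for all $j\in I$, then $|h(\gamma y)-h(y)|\leqslant Ce^{-\Lambda/2}$.
\end{lemma}
\begin{proof}
The covering $\tU/P_Z\to U-D$ extends to an unramified Galois covering $\widehat U\to U^\circ$. The preimage $\widehat Z$ of $Z^\circ$ is connected, because $Z^\circ\subset U^\circ$ is a homotopy equivalence. The function $h$ extends holomorphically to $\widehat U$.

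The central element $\gamma$ acts trivially on bounded holomorphic functions on $\widehat Z$. This principle is due to Lin (see \cite{LZ}), and we include a proof. Put $\varphi(x)=\sup_v|v(\gamma x)-v(x)|$, where $v$ runs over the holomorphic functions on $\widehat Z$ with $|v|\leqslant1$. The function $\varphi$ is bounded, continuous and plurisubharmonic. As $\gamma$ is central, $\varphi$ descends to the quasi-projective manifold $Z^\circ$, so it is constant. At a given point the supremum is attained by some $v$. By the maximum principle, $v\circ\gamma-v$ is a constant $a$ with $|a|=\varphi$. Then $v\circ\gamma^l-v=la$ for all $l$, which forces $a=0$.

Thus $h\circ\gamma-h$ vanishes on $\widehat Z$, and it is bounded by $2$. Choose a chart $V_\alpha$ containing $\pi(y)$. The polydisc $\Delta^I\times\{w(y)\}$ lifts to $\widehat U$, with its centre in $\widehat Z$. The Schwarz Lemma gives $|h(\gamma y)-h(y)|\leqslant2\max_{j\in I}|z_j(y)|\leqslant Ce^{-\Lambda/2}$. If $I=\emptyset$, the difference is zero.
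\end{proof}

\begin{proposition}\label{loops}
There is a constant $C_1$ with the following property. Let $\Lambda\geqslant\Lambda_0$ and $R\geqslant1$, and let $\Gamma'$ be a normal subgroup with $\rho(\Gamma')\geqslant C_1R$. Let $x,y\in\tM$, $\gamma\in\Gamma'$ and a set of indices $I$ be such that
\begin{enumerate}
\item[{\rm(i)}] $u_k(x)\leqslant e^R$ for all $k\notin I$;
\item[{\rm(ii)}] $x$ is joined to each of $y$ and $\gamma y$ by a path of $g_P$-length at most $R$, along which $u_j\geqslant\Lambda$ for all $j\in I$.
\end{enumerate}
Then $|h(\gamma y)-h(y)|\leqslant C_1e^{-\Lambda/2}$ for every $h\in\cF$ invariant under the $I$-meridians at $x$.
\end{proposition}
\begin{proof}
Both paths lie in one component $\tU$ as above, so $\gamma\in\Gamma_Z$. Since $\Gamma'$ is normal, we may translate by $\Gamma$ and assume that $\tU$ is a component fixed in advance for this $Z$, with a base point $o_Z$. By Lemma \ref{lin}, it suffices to show that $\gamma$ is central in $\Gamma_Z$.

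Let $d$ be the length distance of $g_P$ on $\tU/P_Z$. For $p\in\tU$ over $V_\alpha$, define $\kappa_\alpha(p)\in\tU/P_Z$ by moving $z_I$ to $(\frac12,\dots,\frac12)$ within $(\Delta^*)^I$, keeping $w$ fixed, and lifting the path. Modulo $P_Z$ the result does not depend on the path. The map $\kappa_\alpha$ is $\Gamma_Z$-equivariant. By \eqref{model} it increases lengths by at most a constant factor.

We claim that
\begin{equation}\label{kappa}
d(\kappa_\alpha p,\kappa_\beta p)\leqslant C\quad\text{if }\pi(p)\in\tfrac12V_\alpha\cap\tfrac12V_\beta .
\end{equation}
For a small fixed $\epsilon_1>0$, move each coordinate $z_j^\alpha$, $j\in I$, of modulus less than $\epsilon_1$ radially out to modulus $\epsilon_1$. This path has Euclidean length at most $n\epsilon_1$, so it stays in $V_\alpha\cap V_\beta$. Let $p'$ be the endpoint of its lift. Along the path $\kappa_\alpha$ is constant. For $k\notin I$, the equation of $D_k$ in $V_\beta$ is its equation in $V_\alpha$, which stays constant, times a unit with bounded logarithmic derivative. (A component missing a chart has equation $1$ there.) By \eqref{model}, $\kappa_\beta$ therefore moves a bounded distance. At $p'$ the moduli $|z_j^\alpha|$ and $|z_j^\beta|$, $j\in I$, are bounded below. Hence both $\kappa_\alpha p'$ and $\kappa_\beta p'$ are within bounded distance of the class of $p'$. This proves \eqref{kappa}.

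By (ii), $x$ is joined to $\gamma x$ by a path of length at most $2R$ along which $u_j\geqslant\Lambda_0$ for $j\in I$. Since $g_P\geqslant\omega$, we can cut it into at most $CR$ arcs, each lying over a half chart. Applying the maps $\kappa_\alpha$ to these arcs and using \eqref{kappa} at the junctions, we get
\[
d(\kappa_\alpha x,\gamma\kappa_\alpha x)\leqslant CR
\]
for a chart with $\pi(x)\in\frac12V_\alpha$. Next move the remaining boundary coordinates of $\kappa_\alpha x$ radially to modulus $\frac12$. By (i) and \eqref{model} this takes length at most $CR$, and it ends over a fixed compact subset of $U-D$. So $\kappa_\alpha x$ is within distance $CR$ of the $\Gamma_Z$-orbit of $o_Z$.

It follows that some conjugate $\gamma'$ of $\gamma$ in $\Gamma_Z$ can be written as
\[
\gamma'=a\zeta,\qquad \zeta\in P_Z,\qquad d_P(o,ao)\leqslant CR .
\]
Let $b$ belong to a fixed finite generating set of $\Gamma_Z$. The commutator $[\gamma',b]$ lies in $\Gamma'$. It equals $[a,b]$ because $\zeta$ is central, so it moves $o$ by at most $CR$. If $C_1$ is large, it must be trivial. Thus $\gamma'$ is central, and so is $\gamma$. There are finitely many strata $Z$, so one constant $C_1$ serves for all of them.
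\end{proof}

\section{Entropy estimates}\label{ent}
Fix a curve $f$. For $T\geqslant3$ and $x\in S^*$, put $I(x)=\{j:u_j(f(x))\geqslant T^2\}$. We first show that Proposition \ref{loops} applies to most Brownian paths.

\begin{lemma}\label{good}
Let $0<\eta<1$, $\Lambda\geqslant1$ and $T\geqslant\max(3,\Lambda,1/\eta)$. There is an event $G$ with $\bP_\mu(G^c)\leqslant C\eta\,\mu(S)$ on which the following holds. For each $t\leqslant T$, the path $f(X_{[0,t]})$ is homotopic in $M$, with fixed endpoints, to a path of $g_P$-length at most $C_2T/\eta$ along which $u_j\geqslant\Lambda$ for all $j\in I(X_0)$. The constants $C$ and $C_2\geqslant1$ do not depend on $\eta,\Lambda,T$.
\end{lemma}
\begin{proof}
Define stopping times $0=\sigma_0<\sigma_1<\cdots$ as follows. At time $\sigma_l$ choose, measurably, a quasi-coordinate map and a preimage of $f(X_{\sigma_l})$ in $\frac14\mathbb B$. Lift the path from that point, and let $\sigma_{l+1}$ be the time at which the lift leaves $\frac12\mathbb B$. The lift is a bounded martingale. Its quadratic variation grows at a rate at most $Cf^*g_P/f^*\omega$, and each completed step has Euclidean size at least $\frac14$. Let $n_T$ be the number of steps completed by time $T$. Summing over the steps and using stationarity and Lemma \ref{uvol}, we get
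\[
\bE_\mu n_T\leqslant C\,\bE_\mu\int_0^T\frac{f^*g_P}{f^*\omega}(X_t)\,dt\leqslant CT\mu(S).
\]
Hence $\bP_\mu(n_T>T/\eta)\leqslant C\eta\,\mu(S)$.

Replace each step up to time $t$, including the last incomplete one, by a straight segment in its ball. The resulting path is homotopic to the original one and has length at most $C(n_T+1)$. Since $\log u_j$ is Lipschitz, there is a constant $C'$ such that $u_j\geqslant\Lambda$ on the new path whenever $u_j>C'\Lambda$ on the old one.

Put $u=u_j\circ f$. It is positive, and its Laplacian on $S^*$ is bounded by $C$. It\^o's formula and Fatou's Lemma give $\bE_yu(X_s)\leqslant u(y)+Cs$. We reverse time and apply the strong Markov property at the first visit to $\{u\leqslant C'\Lambda\}$:
\begin{align*}
\bP_\mu\Big(u(X_0)\geqslant T^2,\ \min_{t\leqslant T}u(X_t)\leqslant C'\Lambda\Big)
&=\bP_\mu\Big(\min_{t\leqslant T}u(X_t)\leqslant C'\Lambda,\ u(X_T)\geqslant T^2\Big)\\
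&\leqslant\frac{C'\Lambda+CT}{T^2}\,\mu(S)\leqslant C\eta\,\mu(S).
\end{align*}
Let $G$ be the complement of the union of these finitely many events and $\{n_T>T/\eta\}$.
\end{proof}

The gonality enters the proof of Theorem \ref{MT1} only through the next lemma.

\begin{lemma}\label{cut}
Let $\nu,\mu'$ be finite measures on $S$, with $\nu$ nonzero and without atoms, and let $k\geqslant1$ be an integer. There is a Lipschitz function $\chi:S\to[0,1]$ with
\[
\nu(\chi=1)\geqslant\frac{c\,\nu(S)}k,\qquad\mu'(\chi>0)\leqslant\frac{\mu'(S)}k,\qquad\int|\nabla\chi|^2d\mu\leqslant C\gon(S).
\]
\end{lemma}
\begin{proof}
For an annulus $A=\{r\leqslant\operatorname{dist}(\cdot,a)<r'\}$ in the round sphere, where $r=0$ is allowed, write $2A=\{r/2\leqslant\operatorname{dist}(\cdot,a)<2r'\}$. We use \cite[Theorem 1.1]{GNY}: for any finite nonatomic measure on the sphere there are $k$ annuli $A_l$, each carrying at least the fraction $c/k$ of the total mass, such that the $2A_l$ are disjoint. Here $c$ is an absolute constant.

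Apply this to $\phi_*\nu$, where $\phi:S\to\mathbb P^1$ has degree $\gon(S)$. One of the annuli satisfies $\phi_*\mu'(2A_l)\leqslant\mu'(S)/k$. Take the piecewise linear function of the distance to its centre which is $1$ on $A_l$ and $0$ outside $2A_l$. Its Dirichlet integral is bounded by an absolute constant. Let $\chi$ be its pullback by $\phi$. The last estimate follows from the conformal invariance of the Dirichlet integral.
\end{proof}

\begin{lemma}\label{entropy}
Let $\Omega\subset S^*$ have measure $A=\mu(\Omega)>0$, and let $0<t_0\leqslant1$ and $T\geqslant3$. There is $t\in[1+t_0,T]$ such that the random variable
\[
Q=\int_\Omega|p_{t-t_0}(X_{t_0},y)-p_t(X_0,y)|\,d\mu(y)
\]
satisfies $\bE_\mu Q^2\leqslant CA\log(2+A)/T$.
\end{lemma}
\begin{proof}
Put $a=1/A$ and $F(p)=(p+a)\log(1+p/a)$, and consider the truncated entropy
\[
\Phi(t)=\int_S\int_\Omega F(p_t(x,y))\,d\mu(y)\,d\mu(x)\geqslant0 .
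\]
Since $F(p)\leqslant p\,(1+\log(1+p/a))$, Lemma \ref{heat} gives $\Phi(t)\leqslant CA\log(2+A)$ for $t\geqslant1$. Since $F''(p)=1/(p+a)$,
\[
F(p')-F(p)-F'(p)(p'-p)\geqslant\frac{(p'-p)^2}{2(p+p'+a)} .
\]
Take $p=p_t(X_0,y)$ and $p'=p_{t-t_0}(X_{t_0},y)$. The conditional expectation of $p'$ given $X_0$ is $p$, and $\int_\Omega(p+p'+a)\,d\mu(y)\leqslant3$. By stationarity and the Cauchy-Schwarz inequality,
\[
\Phi(t-t_0)-\Phi(t)\geqslant\bE_\mu\int_\Omega\frac{(p'-p)^2}{2(p+p'+a)}\,d\mu(y)\geqslant\frac16\,\bE_\mu Q^2 .
\]
Sum over $t=1+t_0,1+2t_0,\dots$ up to $T$. There are at least $T/3$ terms, and the left sides add up to at most $\Phi(1)$.
\end{proof}

\section{Proof of Main Theorems}\label{pf}
\subsubsection*{Proof of Theorem \ref{MT1}}
\begin{proof}
Let $f$ be a curve with monodromy group in $\Gamma'$, and put $d=\gon(S)$. Let $0<\eta<1$ be a small constant, to be fixed at the end. Choose $\Lambda\geqslant\max(1,\Lambda_0)$ with $C_1e^{-\Lambda/2}\leqslant\eta$. Let $T$ be large in terms of $\eta$ and $\Lambda$, and suppose that
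\begin{equation}\label{level}
\rho(\Gamma')\geqslant C_1R,\qquad R:=C_2T/\eta .
\end{equation}
The constants $c,C$ below do not depend on $\eta,\Lambda,T$.

\medskip\noindent\emph{Step 1. Localization.}
Take $q,V,h,\nu$ from Proposition \ref{function} and $G$ from Lemma \ref{good}. Put $b(x)=\bP_x(G^c)$ and $\mu'=(1+b/\eta)\mu$, so that $\mu'(S)\leqslant C\mu(S)$. Let
\[
k=\lceil\mu(S)/(dT^2)\rceil,\qquad m=\mu(S)/k\leqslant dT^2 .
\]
If $k=1$, let $\chi\equiv1$. If $k\geqslant2$, then $m\geqslant dT^2/2$, and we take $\chi$ from Lemma \ref{cut}. In both cases, with $\Omega=\{\chi>0\}\cap S^*$,
\begin{equation}\label{piece}
\nu(\chi=1)\geqslant cm,\qquad\mu(\Omega)\leqslant Cm,\qquad\int_\Omega b\,d\mu\leqslant C\eta m,\qquad\int|\nabla\chi|^2d\mu\leqslant\frac{Cm}{T^2}.
\end{equation}

Let $S_V=S^*\cap f^{-1}(V)$. The coordinates of $f(X_t)$ are martingales, with quadratic variation at most $Ct$, until the path leaves $S_V$. So there is a constant $t_0\in(0,1]$ such that a path starting in $f^{-1}(\frac12V)$ stays in $S_V$ up to time $t_0$ with probability at least $\frac12$.

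For a path starting in $S_V$, lift $f(X_t)$ to a path $\widetilde X_t$ in $\tM$ starting in $\widetilde V$, and put $H_t=h(\widetilde X_t)$. This is a martingale with $|H_t|\leqslant1$, defined for all $t$. It does not depend on the lift, since $h\in\cF_q$. We estimate
\[
J=\int_{S_V}\chi(x)^2\,\bE_x|H_{t_0}-H_0|^2\,d\mu(x)
\]
from both sides.

\medskip\noindent\emph{Step 2. Lower bound.}
Let $B_t$ be the event that the path stays in $S_V$ during $[0,t]$. On $B_t$ we have $H_t=h_0(f(X_t))$. The formula for the mean square increment, followed by time reversal, gives
\begin{align*}
J&\geqslant\int_0^{t_0}\bE_\mu\big[\chi(X_0)^2\,\mathbf 1_{B_t}\,|\nabla(h_0\circ f)|^2(X_t)\big]\,dt\\
&\geqslant\int_0^{t_0}\int_{\{\chi=1\}}\bE_y\big[\chi(X_t)^2\,\mathbf 1_{B_t}\big]\,d\nu(y)\,dt .
\end{align*}
Since $\chi^2\geqslant\frac12-(1-\chi)^2$, the last expectation is at least $\frac14-\bE_y|\chi(X_t)-\chi(X_0)|^2$. Using $\nu\leqslant C\mu$, \eqref{energy} and \eqref{piece}, we obtain, for $T$ large,
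\begin{equation}\label{lower}
J\geqslant\frac{t_0}4\,\nu(\chi=1)-\frac{Cm}{T^2}\geqslant cm .
\end{equation}

\medskip\noindent\emph{Step 3. Upper bound.}
Take $t$ and $Q$ from Lemma \ref{entropy}, and fix $x\in S_V$. For $T$ large, all $D_j$ with $j\in I(x)$ pass through $q$, since the other $u_j$ are bounded on $V$. The $I(x)$-meridians at $\widetilde X_0$ are then given by small coordinate circles in $V$, so they leave $h$ invariant. For $j\notin I(x)$ we have $u_j(f(x))<T^2\leqslant e^R$.

Consider two paths in $G$ which start at $x$ and have the same position at time $t$. If they are lifted from the same point, the endpoints of the lifts differ by an element of $\Gamma'$. By Lemma \ref{good}, \eqref{level} and Proposition \ref{loops}, their values of $H_t$ differ by at most $\eta$. Hence there is a measurable function $\theta_x$ on $S^*$, with $|\theta_x|\leqslant1$, such that
\[
|H_t-\theta_x(X_t)|\leqslant\eta\qquad\bP_x\text{-almost surely on }G .
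\]
Indeed, one can take the conditional expectation of $H_t$ given $G$ and $X_t$, or zero if $\bP_x(G)=0$.

Put $Y=\theta_x(X_t)\mathbf 1_\Omega(X_t)$. Then
\[
\bE_x|H_t-Y|\leqslant e(x):=\eta+2b(x)+\bP_x(X_t\notin\Omega).
\]
By the Markov property, $\big|\bE_x[Y\mid X_{[0,t_0]}]-\bE_xY\big|\leqslant Q$. As $H$ is a martingale, it follows that
\[
\bE_x|H_{t_0}-H_0|^2\leqslant2\,\bE_x|H_{t_0}-H_0|\leqslant4e(x)+2\,\bE_xQ .
\]
Since $\chi$ vanishes on $S^*-\Omega$, \eqref{energy} and \eqref{piece} give $\int\chi(x)^2\bP_x(X_t\notin\Omega)\,d\mu(x)\leqslant Cm/T$. Moreover $\int_\Omega\bE_xQ\,d\mu\leqslant(\mu(\Omega)\,\bE_\mu Q^2)^{1/2}$. Therefore \eqref{piece} and Lemma \ref{entropy} yield
\begin{equation}\label{upper}
J\leqslant Cm\Big(\eta+\frac1T+\sqrt{\frac{\log(2+dT^2)}T}\,\Big).
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Compare \eqref{lower} with \eqref{upper}, and fix $\eta$ small enough. We obtain constants $c_3,T_0>0$, independent of $f$ and $\Gamma'$, such that
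\[
\log(2+dT^2)\geqslant c_3T
\]
for every $T\geqslant T_0$ satisfying \eqref{level}. After increasing $T_0$, this gives $d\geqslant e^{c_3T/2}$. In particular $\rho(\Gamma')$ is finite. If $T=\eta\rho(\Gamma')/(C_1C_2)$ is at least $T_0$, we get $d\geqslant e^{\delta\rho(\Gamma')}$ with $\delta=c_3\eta/(2C_1C_2)$. Otherwise $\rho(\Gamma')$ is bounded, and the inequality follows from $d\geqslant1$ by taking $c$ small.

Finally, a nonconstant map $S\to\oM_i$ whose image meets $M_i$ induces a curve $S\to\oM$ with monodromy group in $\Gamma_i$. This proves the last assertion.
\end{proof}

\subsubsection*{Proof of Theorem \ref{MT2}}
\begin{proof}
1). Bounded symmetric domains and Teichm\"uller spaces have the uniform squeezing property. On any domain with this property there is a complete invariant K\"ahler-Einstein metric uniformly equivalent to $g_C$ \cite{Yeu}. Hence (K) holds. By \eqref{CP} we have $g_{KE}\leqslant Cg_P$, so the injectivity radius measured with $g_{KE}$ is at most $C\rho$.

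2). An element $\gamma\neq1$ of $\Gamma(\ell)$ has an entry of absolute value at least $\ell-1$. By the Cartan decomposition, $\log\|\gamma\|\leqslant Cd_{KE}(o,\gamma o)+C$. Thus $\log\ell\leqslant C\rho(\Gamma(\ell))+C$. The index of $\Gamma(\ell)$ is at most $\ell^{r^2}$, so a component of the preimage of a fixed curve in $M$ has gonality at most $C\ell^{r^2}$. This gives the upper bound. The lower bound follows from 1).
\end{proof}

\subsubsection*{Proof of Theorem \ref{MT3}}
As in \cite{HT12} and \cite{BT}, we count the intersections of $S\times_{\mathbb P^1}S$ with the diagonal. The volume estimates near the diagonal used there are replaced by a dimension count.

\begin{proof}
Let $Y_i$ be the quotient of $M_i\times M_i$ by the diagonal action of $\Gamma/\Gamma_i$. It is a finite unramified covering of $M\times M$, and the image of the diagonal is a copy of $M$ in $Y_i$. Let $\overline Y_i$ be the normalization of $\oM\times\oM$ in $Y_i$. Let $A$ be very ample on $\oM\times\oM$, and let $L$ be the log canonical bundle of $\oM\times\oM$ twisted by $(2n+1)A$. Omitting pullbacks from the notation, put $\cH_i=H^0(\overline Y_i,L)$. Then $\cH_i\subset\cH_{i+1}$. Fix an integer $k\geqslant1$, and let $\cH_i^k\subset\cH_i$ consist of the sections vanishing to order at least $k$ along $M\subset Y_i$.

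\medskip\noindent\emph{Step 1. Sections in $\cH_i$ take arbitrary values on a fibre of $Y_i\to M\times M$.}
Let $Y'$ be a resolution of $\overline Y_i$ which is an isomorphism over $Y_i$, and let $\mathfrak a$ be the ideal of the fibre. On $Y'$ the bundle $A$ is nef and big, $A\otimes\mathfrak a$ is globally generated, and the multiplier ideal of $\mathfrak a^{2n}$ is $\mathfrak a$. Nadel's vanishing theorem \cite[\S9.4]{Laz} gives $H^1(Y',(K_{Y'}+(2n+1)A)\otimes\mathfrak a)=0$. So sections of $K_{Y'}+(2n+1)A$ take arbitrary values on the fibre. They define sections of $L$ on $\overline Y_i$ which are regular in codimension one, and hence everywhere.

\medskip\noindent\emph{Step 2. The base loci stabilize.}
Sections in $\cH_i$ are bounded for a smooth metric on $L$. At a point $(z,w)$ of half an adapted chart, apply the Cauchy estimate in the second variable on the polydisc $\{|z_j'-z_j|<|z_j|,\ |w_j'-w_j|<\frac12\}\subset M$. It shows that the leading Taylor term along the diagonal gives an injection
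\[
\cH_i^l/\cH_i^{l+1}\hookrightarrow H^0\big(\oM,\ \operatorname{Sym}^l\Omega^1_{\oM}(\log D)\otimes L|_{\oM}\big).
\]
Hence the increasing spaces $\cH_i/\cH_i^k$ have bounded dimension. There is thus $i_0$ with $\cH_i=\cH_{i_0}+\cH_i^k$ for $i\geqslant i_0$.

Let $B_i\subset Y_i$ be the common zero set of $\cH_i^k$. It contains $M$, and $B_{i+1}$ maps into $B_i$. If two points of $B_i$ have the same image in $Y_{i_0}$, then every section in $\cH_i$ takes the same value at both. By Step 1 they coincide, so $B_i\to Y_{i_0}$ is injective. The images form a decreasing sequence of closed algebraic subsets, which stabilizes. Consequently, for $i$ large and all $j\geqslant i$, the map $B_j\to B_i$ is a proper bijection, hence a homeomorphism.

\medskip\noindent\emph{Step 3. Curves in the base locus.}
Take $i$ as in Step 2. Let $W^\circ$ be a smooth connected algebraic curve, and let $f_1,f_2:W^\circ\to M_i$ be morphisms which agree at a point $w_0$. Suppose that $(f_1,f_2)$ maps $W^\circ$ into $B_i$. We claim that $f_1=f_2$.

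By Step 2, $W^\circ$ lifts to every $Y_j$ with $w_0$ going to the diagonal. So the two monodromy homomorphisms $\pi_1(W^\circ,w_0)\to\Gamma$ agree modulo every $\Gamma_j$, and they are equal. Lift $f_1,f_2$ to maps $\tilde f_1,\tilde f_2$ from the universal covering of $W^\circ$ to $\tM$ which agree at a point over $w_0$. The function
\[
\sup_{h\in\cF}|h\circ\tilde f_1-h\circ\tilde f_2|
\]
descends to a bounded continuous subharmonic function on $W^\circ$. It is therefore constant, and it vanishes at $w_0$. As $g_C$ is nondegenerate, $\cF$ contains local coordinates at every point of $\tM$. Hence $f_1=f_2$ near $w_0$, and the claim follows.

\medskip\noindent\emph{Step 4. Counting ramification points.}
Let $f:S\to\oM$ be a curve which lifts to $M_i$. Replacing $S$ by the normalization of its image in $M_i$ does not increase the gonality, so we may assume that the lift is generically injective. Let $\phi:S\to\mathbb P^1$ have degree $d=\gon(S)$. Let $r$ be the degree of the part of its ramification divisor lying in $S^\circ$, and let $s=\#f^{-1}(D)$. The Riemann-Hurwitz Formula gives $r\geqslant2g(S)-2+2d-(d-1)s$. By (i),
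\begin{equation}\label{RH}
\epsilon\deg f\leqslant r+ds .
\end{equation}

Let $W$ be the normalization of the union of the components of $S\times_{\mathbb P^1}S$ other than the diagonal. Both projections $W\to S$ have total degree $d-1$. A ramification point $x\in S^\circ$ of index $e$ gives $e-1$ points of $W$ over $(x,x)$. By Step 3, a component of $W$ containing such a point is not mapped into $B_i$. So some section in $\cH_i^k$ is not identically zero on that component, and it vanishes to order at least $k$ at each of these points. Adding the degrees of $L$ on these components gives
\[
kr\leqslant Cd\deg f .
\]

Finally we use ramification at the boundary, as in \cite{Nad,Nog}. The conjugacy class of the monodromy around a point of $f^{-1}(D)$ is determined by the stratum containing its image and by the orders of contact with the $D_j$. Only finitely many classes have total order of contact at most $k$, and they are nontrivial by (ii). For $i$ large none of them meets $\Gamma_i$. Then $ks\leqslant\deg f^*D\leqslant C\deg f$.

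Now \eqref{RH} gives $d\geqslant\epsilon k/C$ for all curves in $M_i$, once $i$ is large in terms of $k$. Since $C$ is independent of $k$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abr} D. Abramovich, A linear lower bound on the gonality of modular curves, Internat. Math. Res. Notices (1996), 1005--1011.
\bibitem{BT} B. Bakker and J. Tsimerman, The geometric torsion conjecture for abelian varieties with real multiplication, J. Differential Geom. 109 (2018), 379--409.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, Ann. Probab. 43 (2015), 2332--2373.
\bibitem{Bou} S. Boucksom, On the volume of a line bundle, Internat. J. Math. 13 (2002), 1043--1063.
\bibitem{Bru} Y. Brunebarbe, Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures, arXiv:2007.12965.
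\bibitem{CDG} B. Cadorel, S. Diverio and H. Guenancia, On subvarieties of singular quotients of bounded domains, arXiv:1905.04212.
\bibitem{CKS} E. Carlen, S. Kusuoka and D. Stroock, Upper bounds for symmetric Markov transition functions, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 245--287.
\bibitem{Dem} J.-P. Demailly, Complex analytic and differential geometry, Institut Fourier, 2012.
\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, Surveys in Differential Geometry IX (2004), 147--217.
\bibitem{HT06} J.-M. Hwang and W.-K. To, Uniform boundedness of level structures on abelian varieties over complex function fields, Math. Ann. 335 (2006), 363--377.
\bibitem{HT12} J.-M. Hwang and W.-K. To, Injectivity radius and gonality of a compact Riemann surface, Amer. J. Math. 134 (2012), 259--283.
\bibitem{KV} V. Kaimanovich and A. Vershik, Random walks on discrete groups: boundary and entropy, Ann. Probab. 11 (1983), 457--490.
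\bibitem{Kor} N. Korevaar, Upper bounds for eigenvalues of conformal metrics, J. Differential Geom. 37 (1993), 73--93.
\bibitem{Laz} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.
\bibitem{LZ} V. Lin and M. Zaidenberg, Liouville and Carath\'eodory coverings in Riemannian and complex geometry, arXiv:alg-geom/9611020.
\bibitem{LY} N. Looper and J. W. Yap, Uniform boundedness of small points on abelian varieties over function fields, arXiv:2603.23396.
\bibitem{LS} T. Lyons and D. Sullivan, Function theory, random paths and covering spaces, J. Differential Geom. 19 (1984), 299--323.
\bibitem{MS} J. Michael and L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem{Nad} A. Nadel, The nonexistence of certain level structures on abelian varieties over complex function fields, Ann. of Math. 129 (1989), 161--178.
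\bibitem{Nog} J. Noguchi, Moduli space of abelian varieties with level structure over function fields, Internat. J. Math. 2 (1991), 183--194.
\bibitem{WY} K.-K. Wong and S.-K. Yeung, Carath\'eodory hyperbolicity, volume estimates and level structures over function fields, arXiv preprint, January 2025.
\bibitem{Yeu} S.-K. Yeung, Geometry of domains with the uniform squeezing property, Adv. Math. 221 (2009), 547--569.
\end{thebibliography}

\end{document}
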